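\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\BB}{\mathbb B}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Second order asymptotics for the intermittency front]{Second order asymptotics for the intermittency front of the parabolic Anderson model with time correlated noise}
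\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic Anderson model on $\RR^\ell$, in the Skorohod sense, for a Gaussian noise with covariance $|t-s|^{-\alpha_0}\gamma(x-y)$, where $\gamma\ge0$ is homogeneous of degree $-\alpha$. We first expand the logarithm of the moments beyond the Lyapunov exponent. The remainder is $O(\log t)$ if $\alpha_0\le\frac12$, and otherwise it is a power of $t$ whose coefficient we identify. Then, for Riesz kernels and spatial white noise with compactly supported initial data, we find the speed of the intermittency front and the next term in its position, for all admissible $(\alpha_0,\alpha)$. The speed differs from the one conjectured by Huang, L\^e and Nualart. The correction changes its form across the lines $\alpha=1\pm\alpha_0$ and $\alpha=2-\alpha_0$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the equation
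\begin{equation}\label{SHE}
\frac{\partial u}{\partial t}=\frac12\Delta u+u\diamond\dot W,\qquad u(0,\cdot)=u_0\ge0,
\end{equation}
on $\RR^\ell$. The noise is centered and Gaussian, with
\[
\EE[\dot W(t,x)\dot W(s,y)]=\gamma_0(t-s)\gamma(x-y),\qquad \gamma_0(s)=|s|^{-\alpha_0},\quad 0<\alpha_0<1,
\]
and $\gamma(x)=\int e^{i\xi\cdot x}\mu(d\xi)$. We use two hypotheses, the first of which is always in force.
\begin{itemize}
\item[(H)] $\gamma$ is a nonnegative locally integrable function, or $\ell=1$ and $\gamma=\delta_0$. It is homogeneous of degree $-\alpha$ with $0<\alpha<2$, and $\mu$ has an a.e.\ positive density.
\item[(R)] $\gamma(x)=|x|^{-\alpha}$ with $0<\alpha<2\wedge\ell$, or $\ell=\alpha=1$ and $\gamma=\delta_0$.
\end{itemize}
Up to a constant factor, (R) is the rotation invariant case of (H). Hypothesis (H) also covers $\prod_i|x_i|^{2H_i-2}$ with $H_i\in(\frac12,1)$ and $\sum_iH_i>\ell-1$. We fix an integer $n\ge2$ and set
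\[
a=\frac{4-\alpha-2\alpha_0}{2-\alpha}>1,\qquad t_n=(n-1)^{\frac2{2-\alpha}}t^a,
\]
\[
E=\frac12\sup_g\Big\{\int_{[0,1]^2}\int_{\RR^{2\ell}}\frac{\gamma(x-y)}{|s-r|^{\alpha_0}}g_s^2(x)g_r^2(y)\,dxdydsdr-\int_0^1\|\nabla g_s\|_2^2\,ds\Big\},
\]
where $g_s\in H^1(\RR^\ell)$ and $\|g_s\|_2=1$. Then $0<E<\infty$, and $E=2^{-2/(2-\alpha)}\cE(\alpha_0,\gamma)$ in the notation of \cite{HLN}.

\medskip
For $u_0\equiv1$, Chen \cite{Chen} proved that $\log\EE u^n(t,x)\sim nEt_n$. Extensions to real orders, stable generators and rough noises are in \cite{Le,CHSS,Chen2}. Huang, L\^e and Nualart \cite[Theorem 5.2]{HLN} obtained the corresponding upper bound for Brownian bridges. All these results concern the leading order.

When $u_0$ has compact support, the moments are large only behind a moving front. Its study goes back to Conus and Khoshnevisan \cite{CK}, and for noises that are white in time its speed was found in \cite{CD,HLN0}. Time correlated noises were treated in \cite{HHN,HLN}. The growth indices of \cite{HLN} are
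\begin{align*}
\lambda_*(n)&=\sup\Big\{v>0:\liminf_{t\to\infty}t^{-a}\sup_{|x|\ge vt^{(a+1)/2}}\log\EE u^n(t,x)>0\Big\},\\
\lambda^*(n)&=\inf\Big\{v>0:\limsup_{t\to\infty}t^{-a}\sup_{|x|\ge vt^{(a+1)/2}}\log\EE u^n(t,x)<0\Big\}.
\end{align*}
It is shown in \cite[Section 6]{HLN} that, for nontrivial $u_0$ with compact support,
\begin{equation}\label{old}
(n-1)^{\frac1{2-\alpha}}\lambda\le\lambda_*(n)\le\lambda^*(n)\le(n-1)^{\frac1{2-\alpha}}\sqrt{2E},\qquad
\lambda:=\Big(\frac{2E\,a^a}{(a+1)^{a+1}}\Big)^{\frac12},
\end{equation}
and it is conjectured there that the upper bound is the true value. We shall see that both indices equal the lower bound (Corollary \ref{cor:ind}). Our main aim is to go beyond this order and to locate the front
\[
R_n(t)=\sup\{|x|:\EE u^n(t,x)\ge1\}.
\]
The results are as follows.

\medskip\noindent
(i) Under (H), for $u_0\equiv1$,
\[
\log\EE u^n(t,x)=nEt_n+(\Sigma+o(1))\,t_n^{2\alpha_0-1}+O(\log t),
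\]
and the same expansion holds for Brownian bridges (Theorem \ref{thm:bridge}). The constant $\Sigma$ is defined in \eqref{Sigma}. It is positive and finite if $\alpha_0>\frac12$, and we set $\Sigma=0$ otherwise. We do not assume that the maximizers for $E$ are unique or nondegenerate.

\medskip\noindent
(ii) Under (R), let $u_0$ be nontrivial, integrable and compactly supported, and let $M=\max\{|x|:x\in\operatorname{supp}u_0\}$. Put $\rho_*=a/(a+1)$ and $w_*=(a+1)\lambda$. Then (Theorem \ref{thm:front})
\begin{equation}\label{front}
R_n(t)=\lambda\sqrt{t\,t_n}+(1+o(1))\frac{\Theta(t_n)}{nw_*}\sqrt{\frac t{t_n}}+M+o(1).
\end{equation}
Here $\Theta=\Theta_0+\Theta_1$, with $\Theta_0(T)=\Sigma\cdot(\rho_*^aT)^{2\alpha_0-1}$ and
\[
\Theta_1(T)=\begin{cases}
\frac n2w_*^{-\alpha}\,\mathcal I\;T^{1-\alpha}&\text{if }\alpha<1-\alpha_0\quad\text{(Case I)},\\[3pt]
\frac{n(2-\alpha)}{2(a+1)}w_*^{-\alpha}\,T^{\alpha_0}\log T&\text{if }\alpha=1-\alpha_0\quad\text{(Case II)},\\[3pt]
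\frac1{a+1}\cE_n(\tilde\gamma)\,T^{\frac{1+\alpha_0-\alpha}{3-\alpha_0-\alpha}}&\text{if }|\alpha-1|<\alpha_0\quad\text{(Case III)},\\[3pt]
0&\text{if }\alpha\ge1+\alpha_0\quad\text{(Case IV)}.
\end{cases}
\]
To define the constants, let $e_1$ be the first coordinate vector, $I_\sigma=[\sigma,\sigma+\rho_*]$ and $\chi_\sigma(s)=|[0,s]\setminus I_\sigma|$. Then
\begin{gather*}
\mathcal I=\sup_{0\le\sigma\le1-\rho_*}\int_{[0,1]^2\setminus I_\sigma^2}\frac{ds\,dr}{|s-r|^{\alpha_0}|\chi_\sigma(s)-\chi_\sigma(r)|^\alpha},\qquad
\tilde\gamma(x)=\frac1{n-1}\int_\RR\frac{\gamma(x+w_*se_1)}{|s|^{\alpha_0}}\,ds,\\
\cE_n(\tilde\gamma)=\sup_{\|\psi\|_2=1}\int_{\RR^{n\ell}}\Big(\sum_{j<k}\tilde\gamma(x^j-x^k)\psi^2-\frac12|\nabla\psi|^2\Big)dx .
\end{gather*}
In Case III, $\tilde\gamma$ is a nonnegative covariance, homogeneous of degree $1-\alpha-\alpha_0\in(-2,0)$. The number $\cE_n(\tilde\gamma)\in(0,\infty)$ is the $n$th Lyapunov exponent for the noise which is \emph{white in time} with spatial covariance $\tilde\gamma$; see \cite{HLN0}.

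\medskip
Formula \eqref{front} has the following interpretation. At the front, the paths in the Feynman--Kac formula rest at one site for a fraction $\rho_*$ of the time, and otherwise they travel at the rescaled speed $w_*$. This strategy underlies the lower bounds of \cite{HHN,HLN}. The term $\Theta_0$ comes from fluctuations at rest, and $\Theta_1$ is collected while traveling. The second dominates when $\alpha<\min(1+\alpha_0,2-\alpha_0)$, and the first dominates when $\alpha_0>\frac12$ and $\alpha>2-\alpha_0$.

Several tools are borrowed. We use the linearization by finite coverings of \cite{CHSX,Chen}, concentration-compactness \cite{Lions}, and the Gaussian decoupling found in proofs of the Hanson--Wright inequality \cite{RV}. The finite dimensional reduction near possibly degenerate maximizers is in the spirit of Bolthausen \cite{Bo}.

Section \ref{sec:pre} contains preliminaries. Section \ref{sec:FK} rescales the moment formula and identifies the paths that dominate it. Section \ref{sec:BB} proves (i). Section \ref{sec:drift} treats the traveling paths, and Section \ref{sec:front} proves (ii).

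\section{Preliminaries}\label{sec:pre}

We write $p_t$ for the heat kernel, $\BB(z,R)$ for a ball and $|\nu|$ for the total variation norm of a measure. Put $\gamma_\ep=p_\ep*\gamma$ and $\mu_\ep=e^{-\ep|\xi|^2/2}\mu$. The function $\gamma_\ep$ is Lipschitz, vanishes at infinity and is at most $C\ep^{-\alpha/2}$. We denote by $\WW$ the law of Brownian motion started from Lebesgue measure.

\subsection{Potentials}
A \emph{potential} is the sum of a bounded function and $\gamma*\nu$, where $\nu$ is a finite signed measure. Its integral along a Brownian path is defined by mollification. For the standard facts on Kato class potentials used below, see \cite{Simon}.

Khasminskii's lemma states that, if $A$ is continuous, adapted and nondecreasing with $A_0=0$, then
\begin{equation}\label{Kh}
\EE[A_{s+L}-A_s\,|\,\mathcal F_s]\le\eta\le\tfrac12\ \text{ for all }s\quad\Longrightarrow\quad\log\EE e^{A_t}\le2\eta(1+t/L).
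\end{equation}
Since $\gamma_s\le Cs^{-\alpha/2}$, it follows that
\begin{equation}\label{unit}
\EE\exp\int_0^1\gamma*\nu_s(X_s)\,ds\le C_b\qquad\text{if }\sup_s|\nu_s|\le b,
\end{equation}
uniformly over Brownian motions $X$ with constant drift and Brownian bridges $X$ of duration one. Set
\[
\Lambda(V)=\sup_{\|\phi\|_2=1}\big\{\langle V,\phi^2\rangle-\tfrac12\|\nabla\phi\|_2^2\big\},\qquad\|V\|_*=\sup_{\|\phi\|_{H^1}=1}|\langle V,\phi^2\rangle| .
\]
Note that $\Lambda(V)\le\|V\|_*$ if $\|V\|_*\le\frac12$. The energy estimate for the heat equation with a time dependent potential gives, for $f\ge0$,
\begin{equation}\label{spec}
\int f(B_0)f(B_T)\,e^{\int_0^TV_s(B_s)ds}\,d\WW\le\|f\|_2^2\,\exp\int_0^T\Lambda(V_s)\,ds .
\end{equation}
The exponential on the right also bounds the $L^2$ norm of the Feynman--Kac operator.

\begin{lemma}\label{lem:form}
Let $\gamma'$ have spectral measure $0\le\mu'\le\mu$, and put $\Upsilon(\gamma')=\int(1+|\xi|^2)^{-1}\mu'(d\xi)$. Then
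\[
\|\gamma'*\nu\|_*^2\le C\int|\hat\nu(\xi)|^2\frac{\mu'(d\xi)}{1+|\xi|^2}\le C\,\Upsilon(\gamma')\,|\nu|^2 .
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality it suffices to bound $\int|\widehat{\phi^2}|^2(1+|\xi|^2)\,d\mu$ by $C\|\phi\|_{H^1}^4$. Since $\gamma\ge0$,
\[
\int|\widehat{\phi^2}|^2|\xi|^2d\mu=4\iint\gamma(x-y)\,(\phi\nabla\phi)(x)\cdot(\phi\nabla\phi)(y)\,dxdy\le4\int|\nabla\phi|^2\,(\gamma*\phi^2)\,dx .
\]
Finally, $\|\gamma*\phi^2\|_\infty\le C\|\phi\|_{H^1}^2$, because $\gamma$ is in the Kato class.
\end{proof}

By homogeneity $\Upsilon(\gamma)<\infty$, and hence $\Upsilon(\gamma-\gamma_\ep)\to0$ as $\ep\to0$.

\subsection{The variational problem}
For a kernel $K$ and measures $\nu,\nu'$ on $[0,1]\times\RR^\ell$, put $K[\nu]=\int K(\cdot,z)\,\nu(dz)$ and $\langle\nu,\nu'\rangle_K=\int K[\nu]\,d\nu'$. With $\gamma_{0,\ep}(s)=(|s|+\ep)^{-\alpha_0}$, we use the translation invariant kernels
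\[
\Gamma=\gamma_0\otimes\gamma,\quad\Gamma_\ep=\gamma_{0,\ep}\otimes\gamma_\ep,\quad\Gamma'_\ep=(\gamma_0-\gamma_{0,\ep})\otimes\gamma_\ep,\quad\Gamma''_\ep=\gamma_0\otimes(\gamma-\gamma_\ep).
\]
Thus $\Gamma=\Gamma_\ep+\Gamma_\ep'+\Gamma_\ep''$. Since $\gamma_{0,\ep}(s)=c\int_0^\infty e^{-\theta(|s|+\ep)}\theta^{\alpha_0-1}d\theta$, all these kernels are positive definite, and $\|\nu\|_{\Gamma_\ep}$ decreases in $\ep$. Distances between measures are taken in the norm $\|\cdot\|_{\Gamma_1}$. If $|\nu_i|$ is bounded and $\|\nu_i\|_{\Gamma_1}\to0$, then
\begin{equation}\label{weak}
\sup_z\Big|\int\varphi(s,x-z)\,\nu_i(ds,dx)\Big|\to0\qquad\text{for all }\varphi\in C_0([0,1]\times\RR^\ell).
\end{equation}
Indeed, $\hat\nu_i\to0$ boundedly and locally in measure. This settles the case of Schwartz functions, which are dense.

For $\nu=\nu_s(dx)\,ds$, Lemma \ref{lem:form} gives numbers $\eta_\ep\to0$ such that
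\begin{equation}\label{rem}
\|(\Gamma-\Gamma_\ep)[\nu]_s\|_*\le\eta_\ep\sup_r|\nu_r|,\qquad
\|\Gamma[\nu]_s-\Gamma[\nu]_{s'}\|_*\le C|s-s'|^{1-\alpha_0}\sup_r|\nu_r| .
\end{equation}

Consider functions $g\ge0$ with $\|g_s\|_2\le1$ and $D(g):=\frac12\int_0^1\|\nabla g_s\|_2^2\,ds<\infty$. We regard $g^2$ as a measure, with mass $|g^2|$, and put $J(g)=\frac12\|g^2\|_\Gamma^2-D(g)$. By \eqref{rem},
\begin{equation}\label{UV}
0\le\|g^2\|_\Gamma^2-\|g^2\|_{\Gamma_\ep}^2\le\eta_\ep(1+2D(g)).
\end{equation}
Define $\cM_\rho=\{g^2:|g^2|=\rho,\ J(g)=\rho^aE\}$.

\begin{lemma}\label{lem:var}
For $p>0$ we have $\frac p2\|g^2\|^2_\Gamma-D(g)\le p^{2/(2-\alpha)}|g^2|^aE$. If $|g_i^2|\to\rho>0$ and $J(g_i)\to\rho^aE$, then suitable spatial translates of a subsequence of $g_i^2$ converge weakly to an element of $\cM_\rho$. In particular, $\cM_\rho$ consists of the $\mathbb Z^\ell$-translates of a nonempty weakly compact set.
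\end{lemma}

\begin{proof}
A dilation in space reduces the inequality to $p=1$. Let $\tau(s)=\int_0^s\|g_r\|_2^2\,dr$ and $\tilde g_{\tau(s)}=g_s/\|g_s\|_2$. This time change preserves $D$. It does not decrease $\|g^2\|_\Gamma$, because $|\tau(s)-\tau(r)|\le|s-r|$ and $\gamma\ge0$. The function $\tilde g$ is normalized on an interval of length $|g^2|$. By scaling, the supremum of $J$ over such functions is $|g^2|^aE$.

Now let $g_i$ be as stated. By \eqref{UV}, $D(g_i)$ is bounded, and $\|g_i^2\|_{\Gamma_\ep}$ is bounded away from zero for a small $\ep$ and large $i$. As $\gamma_\ep$ vanishes at infinity, some unit ball carries a mass bounded below. So, after translation and extraction, $g_i^2$ has a vague limit of mass $\rho'>0$.

Choose $R_i\to\infty$ so slowly that the masses of $\BB(0,R_i)$ and $\BB(0,2R_i)$ both tend to $\rho'$. Take a partition $\chi_1^2+\chi_2^2=1$ with gradients $O(1/R_i)$, such that $\chi_1=1$ on the first ball and $\chi_1=0$ outside the second. By \eqref{UV} and the decay of $\gamma_\ep$,
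\[
J(g_i)=J(\chi_1g_i)+J(\chi_2g_i)+o(1)\le\big(\rho'^a+(\rho-\rho')^a\big)E+o(1).
\]
Since $a>1$, we get $\rho'=\rho$, so the convergence is weak. Fisher information is weakly lower semicontinuous, so the limit is some $g^2$ with $D(g)\le\liminf D(g_i)$. By \eqref{UV}, $\|g_i^2\|_\Gamma\to\|g^2\|_\Gamma$. Hence $g^2\in\cM_\rho$.
\end{proof}

\subsection{Ground states}\label{sub:gs}
Fix $g^2\in\cM_1$ and let $V^g=\Gamma[g^2]$. For any competitor $\tilde g$,
\[
J(\tilde g)\ge\int_0^1\langle V^g_s,\tilde g_s^2\rangle\,ds-D(\tilde g)-\tfrac12\|g^2\|_\Gamma^2,
\]
with equality at $\tilde g=g$. Hence $g_s$ attains $\Lambda(V_s^g)$ for a.e.\ $s$.

Each $V^g_s$ has the form $\gamma*\nu$ with $\nu\ge0$ nonzero. Testing with wide Gaussians gives $\Lambda(V_s^g)>0$, since $\alpha<2$. Moreover, $V_s^g$ is a $\|\cdot\|_*$-limit of functions in $C_0$. Therefore $\Lambda(V_s^g)$ is an isolated simple eigenvalue of $\frac12\Delta+V_s^g$, with a positive eigenfunction.

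The set $\{V^g_s:0\le s\le1\}$ is compact by \eqref{rem}. By perturbation theory it has a neighborhood $\cV$, in the $\|\cdot\|_*$-completion of the potentials, with two properties. The spectral gap is bounded below on $\cV$, and the normalized ground state $G(V)\ge0$ is a Lipschitz map from $\cV$ to $H^1$. For $V\in\cV$, $G=G(V)$ and $\|U\|_*\le c$,
\begin{equation}\label{pert}
0\le\Lambda(V+U)-\Lambda(V)-\langle U,G^2\rangle\le C\|UG\|^2_{H^{-1}}\le C'\|U\|_*^2 .
\end{equation}
To see this, write a normalized test function as $\phi=bG+\psi$ with $\psi\perp G$. The quadratic form of $\frac12\Delta+V$ at $\phi$ is at most $\Lambda(V)-c\|\psi\|_{H^1}^2$, while
\[
\langle U,\phi^2-G^2\rangle\le2\|UG\|_{H^{-1}}\|\psi\|_{H^1}+C\|U\|_*\|\psi\|_{H^1}^2 .
\]
It follows that, for bounded $U$ of any size, the difference in \eqref{pert} is at most $C\|U\|_\infty^2$.

For a potential $V\in\cV$, let $X$ be the stationary diffusion with generator $\frac12\Delta+\nabla\log G(V)\cdot\nabla$. Put $c_{\xi,\xi'}(s)=\operatorname{Cov}(e^{i\xi\cdot X_0},e^{i\xi'\cdot X_s})$. The gap gives $|c_{\xi,\xi'}(s)|\le e^{-c|s|}$. For $\alpha_0>\frac12$ and $\ep\ge0$, define
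\[
S_\ep(V)=\iint\|\gamma_0*c_{\xi,\xi'}\|_{L^2(\RR)}^2\,\mu_\ep(d\xi)\mu_\ep(d\xi').
\]
For $\ep>0$ this is finite, positive and continuous in $V$. It increases to $S_0(V)$ as $\ep\downarrow0$. For $\alpha_0\le\frac12$ we put $S_\ep=0$. For a path $V=(V_s)$ of potentials, set
\begin{equation}\label{Sigma}
\Sigma_\ep(V)=\frac n{4(n-1)}\int_0^1S_\ep(V_s)\,ds,\qquad\Sigma=\sup_{g^2\in\cM_1}\Sigma_0(V^g).
\end{equation}

\section{Feynman--Kac formulas and first order estimates}\label{sec:FK}

By \cite[Theorem 3.2 and Section 4]{HLN}, if $u_0\ge0$ is bounded or integrable, then \eqref{SHE} has a unique solution. It is nonnegative, and for independent Brownian motions $B^j$,
\begin{equation}\label{FK}
\EE u^n(t,x)=\EE\Big[\prod_{j=1}^nu_0(x+B_t^j)\exp\sum_{j<k}\int_{[0,t]^2}\frac{\gamma(B^j_s-B^k_r)}{|s-r|^{\alpha_0}}\,dsdr\Big].
\end{equation}

For paths $B^1,\dots,B^n$ on $[0,T]$, put
\[
m_j=\delta_{B^j_{Ts}}(dx)\,ds,\qquad m=\frac1n\sum_jm_j,\qquad\kappa=T^{\alpha_0-1}.
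\]
Write $Q_K(\nu_1,\dots,\nu_n)=\frac T{n-1}\sum_{j<k}\langle\nu_j,\nu_k\rangle_K$ and
\[
Q=Q_\Gamma(m_1,\dots,m_n)=\frac\kappa{n-1}\sum_{j<k}\int_{[0,T]^2}\frac{\gamma(B_s^j-B_r^k)}{|s-r|^{\alpha_0}}\,dsdr .
\]
Let $F(T)=\EE e^Q$, all paths starting at $0$. By scaling, $\EE u^n(t,x)=F(t_n)$ when $u_0\equiv1$. Define also
\[
Z_T(y)=\int\prod_j\varphi(B_0^j)\,\varphi(B_T^j-y)\,e^Q\,d\WW^n,
\]
where $\varphi(x)$ is $e^{-|x|^2}$ or $e^{-|x|^2/4}$. We call the two versions $Z_T^-$ and $Z_T^+$. Statements about $Z_T$ apply to both.

For large $t$, let $T=t_n+O(1)$ solve $((T+2)/t)^{2-\alpha_0-\alpha/2}=(n-1)T^{1-\alpha_0}$, and put $\varsigma=\sqrt{t/(T+2)}$. If $u_0$ is supported in $\BB(x_0,\varsigma)$, then
\begin{equation}\label{red}
cZ_T^-(y)\le(\varsigma^{-\ell}\|u_0\|_1)^{-n}\,\EE u^n(t,x)\le CZ_T^+(y),\qquad y=(x_0-x)/\varsigma .
\end{equation}
Indeed, Brownian scaling turns \eqref{FK} into an expectation over paths of duration $T+2$, with coupling constant $\kappa/(n-1)$. Given everything else, the first and last unit pieces of a path are bridges. By \eqref{unit}, deleting their interactions one piece at a time changes the expectation by a bounded factor. What remains of each piece is a kernel $p_1$, and this gives \eqref{red}.

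Let $\Omega_T$ be the set of paths with $|B_0|\le T^{2/3}$ whose oscillation on every unit time interval is at most $T^{2/3}$. For large $T$ these paths stay in $\BB(0,T^2)$. Let $\WW_T$ be the restriction of $\WW$ to $\Omega_T$. By \eqref{unit}, $\EE e^{qQ}\le e^{C_qT}$ for any starting points. So paths outside $\Omega_T$ contribute at most $e^{-cT^{4/3}}$ to $Z_T(y)$. The argument for \eqref{red} also gives
\begin{equation}\label{Fcomp}
cZ_T^-(0)\le F(t_n)\le C\int e^Q\,d\WW_T^n+1 .
\end{equation}

With the convention $0/0=0$, define
\[
\Phi(v)=\max_{0\le\rho\le1}\Big\{\rho^aE-\frac{v^2}{2(1-\rho)}\Big\},\qquad v\ge0 .
\]
This function is continuous and strictly decreasing, with $\Phi(0)=E$ and $\Phi(\lambda)=0$. At $v=0$ and $v=\lambda$ the maximizer is unique, equal to $1$ and $\rho_*$ respectively. In particular $\Phi'(\lambda)=-w_*$.

\begin{proposition}\label{prop:first}
Let $v_1,\dots,v_n\ge0$. Let $\mathcal D_T$ be events on which $\sup_s|B^j_s-B^j_0|\ge(v_j-o(1))T$ for all $j$. Then
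\[
\limsup_{T\to\infty}\frac1T\log\int_{\mathcal D_T}e^Q\,d\WW_T^n\le\sum_j\Phi(v_j).
\]
Suppose moreover that all $v_j$ equal $v$, that $(v,\rho)$ is $(0,1)$ or $(\lambda,\rho_*)$, and that $\dist(m,\cM_\rho)\ge\eta$ on $\mathcal D_T$ for a fixed $\eta>0$. Then the inequality is strict.
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $p>1$. Apply H\"older's inequality, and estimate each pair in $Q_{\Gamma-\Gamma_\ep}$ by conditioning on one path and using \eqref{spec} and \eqref{rem}. For small $\ep$, the upper limit is at most
\[
\frac1p\limsup_{T\to\infty}\frac1T\log\int_{\mathcal D_T}\exp\Big\{\frac{pnT}2\|m\|^2_{\Gamma_\ep}\Big\}\,d\WW_T^n+C\eta_\ep .
\]
Here we used $\sum_{j<k}\langle m_j,m_k\rangle\le\binom n2\|m\|^2$.

Fix $\beta>0$. Following Maurey, sample $N=N(\ep,\beta)$ points from $m$, and round them to a grid of mesh $1/T$. This shows that $\|m-\bar m\|_{\Gamma_\ep}\le\beta$ for some $N$-point empirical measure $\bar m$ from a family of polynomial size in $T$. Fix $\bar m$ and let $V=p\,\Gamma_\ep[\bar m]$. The exponent above is then at most
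\[
\sum_j\int_0^TV_{s/T}(B_s^j)\,ds-\frac{pnT}2\big(\|\bar m\|^2_{\Gamma_\ep}-\beta^2\big).
\]
Outside a union of $N$ balls of radius $R=R(\ep,\beta)$ we have $V\le\beta$.

\emph{Step 2.} Consider the $j$th path. At some integer time $t_1$ it is at distance at least $(v_j-o(1))T$ from its starting point. Take the first interval $[i,i+1]\subset[0,t_1]$ during which it touches one of the balls, and the last such interval during which it touches the same ball. Call their convex hull a loop, and repeat the procedure after this loop.

We obtain at most $N$ loops, each with displacement $O(T^{2/3})$. Define $A\subset[0,1]$ so that $TA$ is the union of the loops and $[t_1,T]$. On the complementary intervals $V\le\beta$, and the increments over them add up to a vector of length at least $(v_j-o(1))T$.

Fix $A$, and fix the unit cubes that contain the path at the endpoints of all these intervals. There are polynomially many choices. On the components of $TA$, use the operator bound in \eqref{spec}. On a complementary interval of length $s\ge1$, use that $e^{s\Delta/2}$ has norm at most $e^{-d^2/2s}$ between unit cubes at distance $d$. Since $\sum d_i^2/s_i\ge(\sum d_i)^2/\sum s_i$, the integral over the $j$th path is at most
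\[
\sup_A\exp T\Big\{\int_A\Lambda(V_s)\,ds-\frac{(v_j-\beta)_+^2}{2(1-|A|)}+\beta+o(1)\Big\}.
\]

\emph{Step 3.} Take $g_s$ normalized and attaining $\Lambda(V_s)$ up to $\beta$ for $s\in A$, and $g_s=0$ otherwise. Then $|g^2|=|A|$ and
\[
\int_A\Lambda(V_s)\,ds-\frac p2\|\bar m\|_{\Gamma_\ep}^2\le\frac p2\|g^2\|_\Gamma^2-D(g)-\frac12\|\bar m-g^2\|_{\Gamma_1}^2+\beta .
\]
By Lemma \ref{lem:var}, letting $\beta\to0$, $\ep\to0$ and $p\to1$ proves the inequality.

Suppose that equality holds in the second situation. We then obtain sequences $p_i\to1$, $\beta_i\to0$, $\bar m_i$ and $g_i$, with $\dist(\bar m_i,\cM_\rho)\ge\eta/2$ and
\[
\liminf_i\Big\{\frac{p_i}2\|g_i^2\|_\Gamma^2-D(g_i)-\frac12\|\bar m_i-g_i^2\|^2_{\Gamma_1}-\frac{(v-\beta_i)_+^2}{2(1-|g_i^2|)}\Big\}\ge\Phi(v).
\]
By \eqref{UV}, $D(g_i)$ is bounded. The uniqueness of the maximizer $\rho$ forces $|g_i^2|\to\rho$, $J(g_i)\to\rho^aE$ and $\|\bar m_i-g_i^2\|_{\Gamma_1}\to0$. Lemma \ref{lem:var} then gives $\dist(\bar m_i,\cM_\rho)\to0$, a contradiction.
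\end{proof}

In particular, for each $v\ge0$,
\begin{equation}\label{first}
\sup_{|y|\ge vT}\log Z_T(y)\le nT\Phi(v)+o(T).
\end{equation}

\begin{corollary}\label{cor:ind}
Under (H), if $u_0$ is nontrivial, integrable and compactly supported, then $\lambda_*(n)=\lambda^*(n)=(n-1)^{1/(2-\alpha)}\lambda$.
\end{corollary}

\begin{proof}
Split $u_0$ into $O(\varsigma^{-\ell})$ pieces supported in balls of radius $\varsigma$. Linearity, Minkowski's inequality, \eqref{red} and \eqref{first} give the upper bound. The lower bound is in \eqref{old}.
\end{proof}

\section{Lyapunov exponents of Brownian bridges: the second term}\label{sec:BB}

\begin{theorem}\label{thm:bridge}
Assume (H), and let $B^j_{0,t}$ be independent Brownian bridges from $0$ to $0$ on $[0,t]$. As $t\to\infty$,
\[
\log\EE\exp\sum_{j<k}\int_{[0,t]^2}\frac{\gamma(B^j_{0,t}(s)-B^k_{0,t}(r))}{|s-r|^{\alpha_0}}\,dsdr=nEt_n+(\Sigma+o(1))\,t_n^{2\alpha_0-1}+O(\log t).
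\]
The same expansion holds for $\log F(t_n)$. If $\alpha_0>\frac12$, then $0<\Sigma<\infty$.
\end{theorem}

The proof rests on two lemmas. Note that $T\kappa^2=T^{2\alpha_0-1}$. We write $\err$ for any quantity of the form $o(T\kappa^2)+O(\log T)$.

Fix $g^2\in\cM_1$ and the neighborhood $\cV$ of Section \ref{sub:gs}. Constants may depend on them. Let $f$ be the indicator of a centered ball of radius between $1$ and $3T^2$. For a path $(V_s)_{0\le s\le1}$ of potentials in $\cV$, put $G_s=G(V_s)$ and
\[
dP_V=f(B_0)f(B_T)\exp\Big\{\int_0^T\big(V_{s/T}(B_s)-\Lambda(V_{s/T})\big)\,ds\Big\}\,d\WW .
\]
By \eqref{spec}, $P_V$ has mass at most $T^C$. We center the paths by setting
\[
Y_s^j=\delta_{B_s^j}-G^2_{s/T},\qquad y_j=m_j-G^2,\qquad\mathbf y=(y_1,\dots,y_n).
\]
If $\sup_s\|U_s\|_*\le c$, then \eqref{spec} and \eqref{pert} give
\begin{equation}\label{subg}
\log\int\exp\Big\{\int_0^T\langle U_s,Y_s\rangle\,ds\Big\}\,dP_V\le C\int_0^T\|U_sG_{s/T}\|_{H^{-1}}^2\,ds+C\log T .
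\end{equation}
With $\|U_s\|_\infty^2$ as the integrand on the right, no smallness is needed.

\begin{lemma}\label{lem:HW}
(a) Let $\gamma'$ be $\gamma_\ep$ or $\gamma-\gamma_\ep$. Let $b$ be a symmetric function on $[0,T]^2$ with $\Upsilon(\gamma')^{1/2}\sup_s\int|b(s,r)|\,dr\le c$. Then
\begin{multline*}
\log\int\exp\Big\{\iint b(s,r)\langle\gamma'*Y_r^2,Y_s^1\rangle\,dsdr\Big\}\,dP_V^2\\
\le C\,\Upsilon(\gamma')\Big\{\int_0^T\Big(\int_{|s-r|\le1}|b|\,dr\Big)^2ds+\iint_{|s-r|>1}b^2\,dsdr\Big\}+C\log T .
\end{multline*}
(b) For some $c_\ep>0$ we have $\int\exp\{c_\ep T\|y_1\|_{\Gamma_\ep}^2\}\,dP_V\le T^C$.
\end{lemma}

\begin{proof}
(a) By the Cauchy--Schwarz inequality we may treat the two parts of $b$ separately. Write $\Upsilon=\Upsilon(\gamma')$, and let $b$ also denote the integral operator with kernel $b$. Given $B^2$, apply \eqref{subg} with $U_s=\gamma'*(bY^2)_s$. By Lemma \ref{lem:form}, there is a probability measure $\pi$ such that
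\[
\|U_s\|_*^2\le C\Upsilon\int|(b\hat Y^2(\xi))_s|^2\,\pi(d\xi).
\]
Since $|\hat Y|\le2$, this gives the smallness needed in \eqref{subg}. It also gives the bound for the part $|s-r|\le1$.

For the other part, use Jensen's inequality in $\pi$. It then suffices to integrate $\exp\{C\Upsilon\|b\psi\|^2_{L^2}\}$, where $\psi_s$ is the real or imaginary part of $\hat Y^2_s(\xi)$. If $\zeta$ is a white noise on $[0,T]$, this exponential equals $\EE_\zeta\exp\{\sqrt{2C\Upsilon}\,\langle b\zeta,\psi\rangle\}$. By the sup norm form of \eqref{subg}, its integral is at most
\[
T^C\,\EE_\zeta\exp\{C'\Upsilon\|b\zeta\|_{L^2}^2\}\le T^C\exp\{2C'\Upsilon\|b\|_{HS}^2\}.
\]
The last step holds because $\Upsilon\|b\|^2_{op}$ is small, by Schur's test.

(b) The spectral measure of $\Gamma_\ep$ is finite. By Jensen's inequality it suffices to integrate $\exp\{cT^{-1}(\int_0^T\langle U_s,Y_s\rangle ds)^2\}$ with $|U|\le1$. Linearize the square with one Gaussian variable and apply \eqref{subg}.
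\end{proof}

\begin{lemma}\label{lem:variance}
Let $1<p<2$, $1\le\theta\le2$ and $0<\ep\le\ep_0(p)$. Consider a family of paths $V$ for which the maps $s\mapsto V_s-\Gamma[G^2]_s$ are uniformly Lipschitz in $\|\cdot\|_*$. Uniformly over this family,
\[
\log\int e^{\theta Q_{\Gamma'_\ep}(\mathbf y)}\,dP_V^n\le p\,\theta^2\,\Sigma_\ep(V)\,T\kappa^2+\err .
\]
If $V=V^g$ and $f=\one_{\BB(0,1)}$, the left side is at least $p^{-1}\theta^2\Sigma_\ep(V)T\kappa^2+\err$.
\end{lemma}

\begin{proof}
Fix a large $L$ and divide $[0,T]$ into $\lfloor T/L\rfloor$ equal blocks. Their length tends to $L$, and we denote it by $L$ as well.

\emph{Step 1.} We freeze the potential on each block. Let $d_i$ be the $\|\cdot\|_*$-oscillation of $V_{s/T}$ on the $i$th closed block. By \eqref{rem}, $V$ is H\"older continuous of order $1-\alpha_0$, so $d_i=O(\kappa)$. The map $r\mapsto\gamma*G_r^2$ has the same regularity. With $k_h(r)=\gamma_0(s+h-r)-\gamma_0(s-r)$ we have
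\[
V_{s+h}-V_s=\int_0^1k_h(r)\,\gamma*(G_r^2-G_s^2)\,dr+\gamma*G_s^2\int_0^1k_h(r)\,dr+O(h).
\]
This is $o(h^{1-\alpha_0})$, locally uniformly in $s\in(0,1)$. Therefore $\sum_id_i^2=o(T\kappa^2)$.

Let $\bar V$ be $V$ frozen at the left endpoint of each block, and define $\bar G$, $\bar Y$ and $\bar{\mathbf y}$ accordingly. Put $U=V-\bar V+\theta\,\Gamma'_\ep[\bar G^2-G^2]$. By Schur's test, $\int_0^T\|U_{s/T}\|_*^2\,ds=o(T\kappa^2)$, and also $\sup_s\|U_s\|_*\to0$. Expanding the quadratic form and using \eqref{pert}, we get
\[
e^{\theta Q_{\Gamma'_\ep}(\mathbf y)}dP_V^n=\exp\Big\{\theta Q_{\Gamma'_\ep}(\bar{\mathbf y})+\sum_j\int_0^T\langle U_{s/T},\bar Y_s^j\rangle\,ds+o(T\kappa^2)\Big\}\,dP_{\bar V}^n .
\]
By \eqref{subg}, every fixed multiple of the linear term has exponential integral at most $e^{\err}$.

Next write $Q_{\Gamma'_\ep}(\bar{\mathbf y})=\kappa\sum_iF_i+Q'$, where
\[
F_i=\frac1{n-1}\sum_{j<k}\iint_{(\text{block }i)^2}\gamma_0(s-r)\langle\gamma_\ep*\bar Y_r^k,\bar Y_s^j\rangle\,dsdr .
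\]
The time kernel $b$ of $Q'$ is $O(1/T)$ on the diagonal blocks and at most $\kappa\gamma_0(s-r)$ elsewhere. Also $\sup_s\int|b|\,dr\le C\ep^{1-\alpha_0}+o(1)$. So, for $\ep\le\ep_0(p)$, Lemma \ref{lem:HW}(a) applies to the multiples of $\pm Q'$ needed below. It gives a bound $\eta_L'T\kappa^2+O(\log T)$ with $\eta_L'\to0$ as $L\to\infty$. Indeed, for $\alpha_0>\frac12$ we may take $\eta_L'=C/L+C\int_1^\infty s^{-2\alpha_0}\min(1,s/L)\,ds$, and for $\alpha_0\le\frac12$ the whole bound is $O(\log T)$.

We now apply H\"older's inequality with exponent $p$ on the term $\kappa\sum F_i$, and the reverse H\"older inequality for the lower bound. It remains to show that, for fixed $\beta$,
\begin{equation}\label{blocks}
\log\int e^{\beta\kappa\sum_iF_i}\,dP_{\bar V}^n=\big(\beta^2\Sigma_\ep(V)+o_L(1)\big)T\kappa^2+\err .
\end{equation}
Here $o_L(1)\to0$ as $L\to\infty$, and only ``$\le$'' is claimed for general $V$ and $f$.

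\emph{Step 2.} The integral in \eqref{blocks} equals $\langle f^{\otimes n},A_1A_2\cdots f^{\otimes n}\rangle$. The operator $A_i$ on $L^2(\RR^{n\ell})$ is the Feynman--Kac operator of the $i$th block, with potential $\bar V_i-\Lambda(\bar V_i)$ for each particle and the additional weight $e^{\beta\kappa F_i}$. Since $F_i$ is bounded for fixed $\ep$ and $L$, we may expand $A_i$ in powers of $\kappa$ in operator norm.

Let $\Psi_i=G(\bar V_i)^{\otimes n}$, and let $\EE_i$ refer to $n$ independent stationary ground state diffusions. Then $\EE_iF_i=0$. The conditional expectation of $F_i$, given the positions at either end of the block, has $L^2$ norm at most $C_\ep\iint_{\RR_+^2}\gamma_0(s-r)e^{-c(s+r)}dsdr$. This bound does not depend on $L$.

Decompose $L^2=\RR\Psi_i\oplus\Psi_i^\perp$, and take $L$ large and then $T$ large. The off-diagonal entries of $A_i$ have norm at most $C_\ep\kappa$. Its entry on $\Psi_i^\perp$ has norm at most $\frac34$. Its first entry is
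\[
a_i=\langle\Psi_i,A_i\Psi_i\rangle=1+\tfrac12\beta^2\kappa^2\,\EE_iF_i^2+O(\kappa^3).
\]
Hence $\|A_i\|\le a_i+C_\ep\kappa^2$.

The summands of $F_i$ are orthogonal. Each double integral has second moment
\[
\iint\mu_\ep(d\xi)\mu_\ep(d\xi')\int_{[0,L]^4}\gamma_0(s-r)\gamma_0(s'-r')\,c_{\xi,\xi'}(s'-s)\,\overline{c_{\xi,\xi'}(r'-r)}\,ds\,dr\,ds'dr' .
\]
If $\alpha_0>\frac12$, then $\gamma_0*\gamma_0=C|\cdot|^{1-2\alpha_0}$. By dominated convergence, the last display is then $L(S_\ep(\bar V_i)+o_L(1))$, uniformly on $\cV$. So $\sum_i\log a_i$ equals the right side of \eqref{blocks}. For $\alpha_0\le\frac12$ this is trivial, because $T\kappa^2\le1$. This proves the upper bound in \eqref{blocks}.

\emph{Step 3.} For the lower bound, write $A_iA_{i+1}\cdots f^{\otimes n}=z_i(\Psi_i+\psi_i)$ with $\psi_i\perp\Psi_i$, and let $r_i=\|\psi_i\|_2$. The inner products $\langle f^{\otimes n},\Psi_i\rangle$ are bounded below, so the recursion starts with bounded $r$ and $|\log z|$. We have $\|\Psi_i-\Psi_{i+1}\|_2\le Cd_i$, and thus $\langle\Psi_i,\Psi_{i+1}\rangle\ge1-Cd_i^2$. For large $T$, the block form of $A_i$ gives by induction
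\[
r_i\le\tfrac78r_{i+1}+C_\ep(\kappa+d_i),\qquad\log\frac{z_i}{z_{i+1}}\ge\log a_i-C_\ep(\kappa+d_i+r_{i+1})^2 .
\]
The first inequality yields $r_1\to0$ and $\sum r_i^2\le C+C_\ep\sum(\kappa+d_i)^2$. Summing the second, we lose at most $C_\ep T\kappa^2/L+\err$ with respect to $\sum\log a_i$. This proves \eqref{blocks}.
\end{proof}

We also need a consequence of positive definiteness. Let $k(\omega,\omega')=\langle h(\omega),h(\omega')\rangle$, where $h$ is a bounded measurable map from paths to a separable Hilbert space, and let $\mathbf k=\sum_{i<j}k(\omega_i,\omega_j)$. For an isonormal process $\mathcal N$,
\[
e^{\mathbf k}=\EE\prod_j\exp\big\{\mathcal N(h(\omega_j))-\tfrac12\|h(\omega_j)\|^2\big\}.
\]
Hence, for finite measures $P,P_j$ and a second such kernel $k'$,
\begin{equation}\label{pd}
\int e^{\mathbf k}\,dP_1\cdots dP_n\le\prod_j\Big(\int e^{\mathbf k}\,dP_j^n\Big)^{1/n},\qquad\int e^{\mathbf k+\mathbf k'}dP^n\ge\int e^{\mathbf k}\,dP^n .
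\end{equation}
The first inequality is H\"older's. For the second, $e^{\mathbf k}P^n$ is a mixture of $n$th powers of measures. So $\mathbf k'$ has nonnegative mean under it, and Jensen's inequality applies. This argument also covers $L^1$ limits of kernels $k'$.

\begin{proof}[Proof of Theorem \ref{thm:bridge}]
As in \eqref{red}, the bridge expectation lies between $Z_T^-(0)$ and $Z_T^+(0)$, up to powers of $T$. In view of \eqref{Fcomp}, it suffices to bound $Z_T(0)$ from below and $\int e^Qd\WW_T^n$ from above.

\emph{Step 1. Lower bound.} Take $g^2\in\cM_1$, $V=V^g$ and $f=\one_{\BB(0,1)}$. Then
\[
Q=\sum_j\int_0^TV_{s/T}(B^j_s)\,ds-\frac{nT}2\|g^2\|_\Gamma^2+Q_\Gamma(\mathbf y),\qquad\int_0^1\Lambda(V_s)\,ds-\frac12\|g^2\|_\Gamma^2=E .
\]
By \eqref{pd} we may replace $Q_\Gamma(\mathbf y)$ by $Q_{\Gamma'_\ep}(\mathbf y)$. Lemma \ref{lem:variance} gives
\begin{equation}\label{low}
\log\int\prod_jf(B_0^j)f(B_T^j)\,e^Q\,d\WW^n\ge nET+p^{-1}\Sigma_\ep(V^g)\,T\kappa^2+\err .
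\end{equation}
The supremum of the coefficient $p^{-1}\Sigma_\ep(V^g)$ over $\ep$, $p$ and $g$ is $\Sigma$.

\emph{Step 2. Reduction to finitely many directions.} Fix $g^2\in\cM_1$, $p\in(1,2)$ and a small $\ep$. Apply the Gram--Schmidt procedure to sections of $\Gamma_\ep$ in its reproducing kernel space. This gives $\Gamma_\ep=\sum_{i\ge1}h_i\otimes h_i$ with bounded Lipschitz functions $h_i$. Put
\[
K=\sum_{i>N}h_i\otimes h_i,\qquad\omega=\Big(\sum_{i>N}h_i^2\Big)^{1/2},\qquad H=\Gamma'_\ep+\Gamma''_\ep+K,\qquad\mathbf h(\nu)=\Big(\int h_i\,d\nu\Big)_{i\le N}.
\]
Then $\omega\le C_\ep$, and $\omega\to0$ locally uniformly as $N\to\infty$, by Dini's theorem. Moreover,
\begin{equation}\label{tail}
|K[\nu]|\le\omega\,\|\nu\|_K,\qquad\|\nu\|_K\le\min\Big(\|\nu\|_{\Gamma_\ep},\int\omega\,d|\nu|\Big).
\end{equation}
Given $\varrho>0$, take $N$ large and $r_0$ small, so that $\sup_s\|\omega_sG(V_s)\|_2\le\varrho$ whenever $\sup_s\|V_s-V_s^g\|_*\le r_0$.

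For $\zeta\in\RR^N$, consider on this ball of continuous paths the equation
\begin{equation}\label{fix}
V=\sum_{i\le N}\zeta_ih_i+H[G(V)^2].
\end{equation}
By \eqref{rem} and \eqref{tail}, the right side has Lipschitz constant at most $C\eta_\ep+C_\ep\varrho$ in $V$. This is less than $\frac12$ if $\ep$ and then $\varrho$ are small. For $\zeta=\mathbf h(g^2)$, the path $V^g$ is a solution. So \eqref{fix} has a solution in the ball for every $\zeta$ near $\mathbf h(g^2)$. These solutions satisfy the hypothesis of Lemma \ref{lem:variance}. With $G=G(V)$, we have
\begin{align}
\int_0^1\Lambda(V_s)\,ds-\tfrac12|\zeta|^2-\tfrac12\|G^2\|_H^2
&=\zeta\cdot\mathbf h(G^2)-\tfrac12|\zeta|^2+\tfrac12\|G^2\|_H^2-D(G)\notag\\
&\le J(G)\le E.\label{value}
\end{align}

\emph{Step 3. Upper bound near $g^2$.} Let $\mathcal O=\{\|m-g^2\|_{\Gamma_1}<\eta\}$. If $\eta$ is small, then by \eqref{weak} the probability measure $m$ is weakly close to $g^2$ on $\mathcal O$. So $\mathbf h(m)$ is near $\mathbf h(g^2)$, and $\int\omega\,dm\le2\varrho$.

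Cover $\mathcal O$ by polynomially many events on which $|\mathbf h(m)-\zeta|\le1/T$ for a fixed $\zeta$, and let $V$ solve \eqref{fix}. On such an event,
\begin{align*}
Q&\le\frac{nT}2|\mathbf h(m)|^2+Q_H(m_1,\dots,m_n)\\
&\le\sum_j\int_0^TV_{s/T}(B_s^j)\,ds-\frac{nT}2\big(|\zeta|^2+\|G^2\|_H^2\big)+Q_H(\mathbf y)+1 .
\end{align*}
By \eqref{value}, its contribution is at most $Ce^{nET}\int_{\mathcal O}e^{Q_H(\mathbf y)}dP_V^n$, where $f=\one_{\BB(0,3T^2)}$.

Apply H\"older's inequality, with exponent $p$ for $\Gamma'_\ep$ and an exponent $q=q(p,n)$ for each pair in the other two kernels. The resulting terms in the logarithm are bounded as follows.
\begin{itemize}
\item By Lemma \ref{lem:variance}, the term of $\Gamma'_\ep$ is at most $p^2\Sigma_\ep(V)T\kappa^2+\err$.
\item By Lemma \ref{lem:HW}(a), those of $\Gamma''_\ep$ are at most $Cq\,\Upsilon(\gamma-\gamma_\ep)\,T\kappa^2+\err$.
\item For $K$ and the pair $(j,k)$, condition on $B^k$. On $\mathcal O$, \eqref{tail} gives $\|K[y_k]\|_\infty\le C_\ep\varrho$, so \eqref{subg} applies. It bounds the integral over $B^j$ by $T^C\exp\{Cq^2\varrho^2T\|y_k\|^2_{\Gamma_\ep}\}$. For small $\varrho$, Lemma \ref{lem:HW}(b) shows that the term is $O(\log T)$.
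\end{itemize}
Now let $\eta'>0$ be given, and recall that $S_\ep$ is continuous. Choosing $\ep$, $\varrho$, $r_0$ and $\eta$ small, in this order, we obtain
\[
\log\int_{\mathcal O}\prod_jf(B_0^j)f(B^j_T)\,e^Q\,d\WW^n\le nET+\big(p^2\Sigma_\ep(V^g)+\eta'\big)T\kappa^2+\err .
\]

\emph{Step 4. Conclusion.} By Lemma \ref{lem:var}, the integer translates of finitely many such sets $\mathcal O$ cover a uniform neighborhood of $\cM_1$. By \eqref{weak}, only translations of length at most $2T^2$ matter under $\WW_T^n$. By Proposition \ref{prop:first}, the complement of the neighborhood contributes at most $e^{(nE-c)T}$. We thus get an upper bound in which the coefficient of $T\kappa^2$ is finite and at most $p^2\Sigma+\eta'$. Comparison with \eqref{low} shows that $\Sigma<\infty$. Letting $p\to1$ and $\eta'\to0$ completes the proof.
\end{proof}

We record a consequence of \eqref{pd}. Let $I_j$ be intervals of lengths $\rho_jT$, and let $B^j$ be independent Brownian motions on $I_j$ with arbitrary starting points. Then
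\begin{equation}\label{inner}
\EE\exp\Big\{\frac\kappa{n-1}\sum_{j<k}\int_{I_j\times I_k}\frac{\gamma(B_s^j-B_r^k)}{|s-r|^{\alpha_0}}\,dsdr\Big\}\le\prod_jF(\rho_j^aT)^{1/n}.
\end{equation}
To see this, apply the first inequality of \eqref{pd} with $\gamma_\ep$ in place of $\gamma$. Remove $\ep$ by Fatou's lemma on the left and by the second inequality on the right. Finally, Brownian scaling turns duration $\rho T$ with coupling $T^{\alpha_0-1}$ into duration $\rho^aT$ with coupling $(\rho^aT)^{\alpha_0-1}$.

\section{Exponential functionals of Brownian motions with drift}\label{sec:drift}

From now on we assume (R), so that
\begin{equation}\label{heat}
\gamma_s(x)\le C(|x|+\sqrt s)^{-\alpha}.
\end{equation}
Fix $0<\underline w<\overline w$. A \emph{traveler} is a process $X_s=B_s+wse_1$, where $B$ is a Brownian motion with any starting point and $w\in[\underline w,\overline w]$. Put $h(R)=\int_0^R(1+s)^{-\alpha}ds$.

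\begin{lemma}\label{lem:static}
For each $b>0$ there are $c_b,C_b>0$ with the following property. Let $\nu\ge0$ have mass at most $b$, let $R\ge1$, and put $O=\{x:\int(1+|x-x'|)^{-\alpha}\nu(dx')\le c_b\}$. Then every traveler satisfies
\[
\log\EE\exp\Big\{\sum_{i\ge0}\one_O(X_i)\int_i^{i+1}(\gamma\one_{\BB(0,R)})*\nu(X_s)\,ds\Big\}\le C_b\,|\nu|\,h(R).
\]
\end{lemma}

\begin{proof}
Call the summands $a_i$. The Markov property and \eqref{unit} give $\EE[e^{2a_i}|\mathcal F_i]\le1+C\,\EE[a_i|\mathcal F_i]$. Let $\psi(x)=(N+|x|)^{-\alpha}e^{-|x|/(NR)}$, where $N\ge1$ is fixed below. By \eqref{heat} and the Gaussian decay of $p_s$,
\[
\EE[a_i|\mathcal F_i]\le C\,\one_O(X_i)\,\psi*\nu(X_i).
\]
Put $S_i=X_i\cdot e_1$. Given $c'>0$, we may therefore choose $c_b$ so that
\[
\EE[e^{2a_i}|\mathcal F_i]\le e^{U(S_i)},\qquad U(z)=\min\Big\{c',\,C\int\psi(z-x'\cdot e_1)\,\nu(dx')\Big\}.
\]
By the Cauchy--Schwarz inequality, $\EE e^{\sum a_i}\le(\EE e^{\sum U(S_i)})^{1/2}$.

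The function $\log U$ is $(3/N)$-Lipschitz. Let $\zeta\sim N(w,1)$ and $Z=(4/\underline w)\int_z^{z+\zeta}U$. For $N$ large, $\EE Z\ge2U(z)$. For $c'\le1$ we also have $\EE Z^2e^{|Z|}\le CU(z)^2$. Hence $\EE e^{-Z}\le e^{-U(z)}$ if $c'$ is small. This means that
\[
\exp\Big\{\sum_{i<k}U(S_i)-\frac4{\underline w}\int_{S_0}^{S_k}U\Big\}
\]
is a supermartingale. Since $\int_\RR U\le C|\nu|h(R)$, the lemma follows.
\end{proof}

Let $X$ be a traveler on an interval $I\subset[0,T]$, and let $X'$ be a deterministic continuous path on $[0,T]$. With $u=s-r$ and $x=X_s-X'_r$, define for a condition $\mathcal C$ on $(u,x)$
\[
A(\mathcal C)=\kappa\int_Ids\int_0^Tdr\,|u|^{-\alpha_0}\gamma(x)\one_{\mathcal C},\qquad\cL_q(\mathcal C)=\frac1q\log\EE e^{qA(\mathcal C)}.
\]
In Cases II and III we set
\[
L=T^{\frac{2(1-\alpha_0)}{3-\alpha-\alpha_0}},\qquad\text{so that}\qquad\kappa L^{\frac{3-\alpha-\alpha_0}2}=1 .
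\]
In Case II, $L=T^\alpha$ and $T/L=T^{\alpha_0}$. In Case III, $\Theta_1(T)=(1-\rho_*)\cE_n(\tilde\gamma)\,T/L$.

\begin{lemma}\label{lem:ranges}
Let $q\ge1$ and $0<\ep\le\ep_0(q)$. The following bounds hold for large $T$, uniformly in $I$, $X'$ and the traveler.
\begin{itemize}
\item[(a)] In Case I, $\cL_q(|u|\le\ep T)\le C\ep^{1-\alpha-\alpha_0}T^{1-\alpha}$.
\item[(b)] In Cases II and III, $\cL_q(|u|\le K\sqrt L)\le C_{q,K}(1+|I|/L)$.
\item[(c)] In Case II, $\cL_q(\sqrt L\le|u|\le\ep T,\ |x|\le\eta|u|)\le C\eta^{1-\alpha}T^{\alpha_0}\log T$ for $\eta\in(0,1]$.
\item[(d)] In Case III, $\cL_q(K\sqrt L\le|u|\le\ep T)\le CK^{-c}\,T/L$ for $K\ge K_0(q)$.
\item[(e)] In Case IV, $\cL_q(|u|\le\ep T)\le CT^\eta$ for each $\eta>0$.
\item[(f)] There is $c_{q,\ep}>0$ with the following property. Let $\mathcal G$ be the event that
\[
\frac1T\int_0^T(1+|X_s-X'_r|)^{-\alpha}dr\le c_{q,\ep}
\]
for all $s\in I$ with $s-\min I\in\{1,2,\dots\}$. Then, for $R\ge1$,
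\[
\log\EE\big[e^{qA(|u|\ge\ep T,\,|x|\le R)};\mathcal G\big]\le C_{q,\ep}\,h(R).
\]
For $R=T$ the condition on $x$ may be omitted.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1.} For (f), apply Lemma \ref{lem:static} to $\nu=q\ep^{-\alpha_0}T^{-1}\int_0^T\delta_{X'_r}dr$, and use \eqref{unit} on the first unit of time. The part $|x|>T$ is at most $CT^{1-\alpha}\le Ch(T)$.

\emph{Step 2.} Let $D\ge1$ be dyadic, and consider the range $D/2\le|u|\le D$, $|x|\le R$. On a time block of length $D$, the potential acting on $X$ is at most $(\gamma\one_{\BB(0,R)})*\nu$, for a measure $\nu$ of mass $C(D/T)^{1-\alpha_0}$. Apply H\"older's inequality over $D\le2\ep T$, with exponents $C(\ep T/D)^{1-\alpha_0}$. All masses are then at most $Cq\ep^{1-\alpha_0}$, so Lemma \ref{lem:static} applies with $O=\RR^\ell$. Each $D$ involves $O(T/D)$ blocks, and so contributes $C(T/D)^{\alpha_0}h(R)$.

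Taking $R=\eta D$ proves (c). Taking $R=D$, and bounding the part $|x|>D$ directly, we get
\begin{equation}\label{medium}
\cL_q(D_0\le|u|\le\ep T)\le C\sum_{D_0\le D\le2\ep T}(T/D)^{\alpha_0}h(D),\qquad D_0\ge1 .
\end{equation}

\emph{Step 3.} Over a time window of length $l$, the conditional mean of $A(|u|\le D)$ is at most $C\kappa D^{1-\alpha_0}l^{1-\alpha/2}$. Take $D=K\sqrt L$, and let $l$ be a small multiple of $L$. Then \eqref{Kh} gives (b). With $D=l=1$ it gives $\cL_q(|u|\le1)\le CT^{\alpha_0}$, which together with \eqref{medium} proves (a).

For (d) and (e) we use the drift. Let $0\le\beta\le\alpha$ and $\alpha+\beta<2$. Measure time from the start of the window. By \eqref{heat}, the conditional mean of $\gamma(X_s-X'_r)$ is at most $Cs^{-(\alpha-\beta)/2}|s-s_r|^{-\beta}$, for some $s_r\in\RR$. Its integral over $\{s\ge0:|s-r|\le D\}$ is at most $CD^{1-\beta}\max(|r|,D)^{-(\alpha-\beta)/2}$. So for $0<D\le l$, the conditional mean of $A(D/2\le|u|\le D)$ over the window is at most
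\begin{equation}\label{short}
C\kappa\,D^{1-\alpha_0-\beta}\,l^{1-(\alpha-\beta)/2}.
\end{equation}

In Case III, take $l=L$ and $\beta$ slightly larger than $1-\alpha_0$. Then \eqref{short} equals $C(D/\sqrt L)^{1-\alpha_0-\beta}$, and \eqref{Kh} bounds the range $K\sqrt L\le|u|\le L$ by $CK^{-c}T/L$. By \eqref{medium}, the remaining range contributes at most
\begin{equation}\label{hL}
C(T/L)^{\alpha_0}h(L)=C\,(T/L)\,L^{(\alpha-1-\alpha_0)/2}h(L)=o(T/L).
\end{equation}

In Case IV, take $l=T^{1-\eta}$ and $\beta$ slightly smaller than $2-\alpha\le1-\alpha_0$. The sum of \eqref{short} over dyadic $D\le l$ is $C\kappa\,l^{2-\alpha_0-(\alpha+\beta)/2}$, which tends to zero. Now (e) follows from \eqref{Kh} and from \eqref{medium} with $D_0=l$.
\end{proof}

We turn to the main terms in Cases II and III. Let $X^j_s=B_s^j+w_jse_1$ be $n$ independent travelers on a common interval $I\subset[0,T]$, with $|w_j-w_*|\le\eta'$. In the next lemma, $u=s-r$ and $x=X^j_s-X^k_r$.

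\begin{lemma}\label{lem:main}
Let $p\ge1$.

(a) In Case II, put
\[
H=\frac\kappa{n-1}\sum_{j<k}\iint_{I^2,\,|u|\ge\sqrt L}|u|^{-\alpha_0}(|x|\vee\eta|u|)^{-\alpha}\,dsdr .
\]
Then
\[
p^{-1}\log\EE e^{pH}\le\tfrac n2(2-\alpha)(w_*-\eta')^{-\alpha}\kappa|I|\log T+O(T^{\alpha_0}).
\]

(b) In Case III, put
\[
H_K=\frac\kappa{n-1}\sum_{j<k}\iint_{I^2,\,|u|\le K\sqrt L}|u|^{-\alpha_0}\gamma(x)\,dsdr .
\]
Let $P_R$ be the measure $\WW^n$ for $(B^j)$, restricted to paths that lie in $\BB(0,R)$ at both ends of $I$. Let $\eta''>0$. For every $K$, if $\eta'$ is small and $T$ is large, then
\[
\log\int e^{pH_K}dP_{2T^2}\le\cE_n(p\tilde\gamma)\,|I|/L+\eta''T/L .
\]
If the $w_j$ are equal and tend to $w_*$, then for $K$ large and then $T$ large,
\[
\log\int e^{H_K}dP_{K\sqrt L}\ge\cE_n(\tilde\gamma)\,|I|/L-\eta''T/L .
\]
\end{lemma}

\begin{proof}
For $b\ge0$, the functional $\iint_{I^2}b(s-r)|B_s-B_r|\,dsdr$ is Lipschitz in the Cameron--Martin norm, with constant $\sqrt T\int b(u)|u|\,du$. By Gaussian concentration,
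\begin{equation}\label{conc}
\log\EE\exp\iint_{I^2}b(s-r)|B_s-B_r|\,dsdr\le CT\int b(u)|u|^{\frac12}du+T\Big(\int b(u)|u|\,du\Big)^2 .
\end{equation}
We use this to remove the last term from the decomposition
\[
x=(X_s^j-X_s^k)+w_kue_1+(B_s^k-B_r^k).
\]

(a) Here we may take $b(u)=C\kappa|u|^{-2}\one_{\{\sqrt L\le|u|\le T\}}$, and \eqref{conc} is $O(T^{\alpha_0})$. After the removal, rearrangement bounds the integral in $u$ by
\[
w_k^{-\alpha}\int_{-T}^T(|u|\vee\sqrt L)^{-\alpha_0}|u|^{-\alpha}du=w_k^{-\alpha}(2-\alpha)\log T+O(1).
\]
Integrating in $s$ and summing over the pairs gives the claim.

(b) Let $\tilde\gamma_{K,\eta}(z)=\frac1{n-1}\int_{-K}^K|u|^{-\alpha_0}\gamma_\eta(z+w_*ue_1)\,du$, and define $\mathcal R$ by
\[
H_K=\frac1L\sum_{j<k}\int_I\tilde\gamma_{K,\eta}\Big(\frac{X_s^j-X_s^k}{\sqrt L}\Big)ds+\mathcal R .
\]
We claim that, for every real $q$,
\begin{equation}\label{negl}
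\limsup_{\eta\to0}\,\limsup_{\eta'\to0}\,\limsup_{T\to\infty}\frac LT\log\int e^{q\mathcal R}\,dP_{2T^2}\le0 .
\end{equation}
By H\"older's inequality, we may estimate the errors of the following replacements separately.

First replace $\gamma$ by $\gamma_{\eta L}$. Given $X^k$, the error is the integral along $B^j$ of a potential $L^{-1}((\gamma-\gamma_\eta)*\nu_s)(\cdot/\sqrt L)$ with $|\nu_s|\le C_K$. By Lemma \ref{lem:form} and \eqref{spec}, it contributes at most $C_{q,K}\Upsilon(\gamma-\gamma_\eta)^{1/2}T/L+C\log T$ for small $\eta$.

Next remove $B_s^k-B_r^k$. The function $\gamma_{\eta L}$ has Lipschitz constant $C_\eta L^{-(\alpha+1)/2}$. So \eqref{conc} applies with $\int b|u|\,du\le C/L$ and $\int b|u|^{1/2}du\le CL^{-5/4}$, and the contribution is $o(T/L)$.

Finally, replacing $w_k$ by $w_*$ costs at most $C_{K,\eta}\eta'T/L$, and the ends of $I$ cost $O(1)$. This proves \eqref{negl}.

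For the upper bound, apply \eqref{spec} in $\RR^{n\ell}$ to the main term. The drifts only translate the potential. Moreover $\cE_n(p\tilde\gamma_{K,\eta})\le\cE_n(p\tilde\gamma)$, because mollification averages the $n$-body potential over translations. Since $\cE_n(p\tilde\gamma)=p^{2/(3-\alpha-\alpha_0)}\cE_n(\tilde\gamma)$ is continuous in $p$, H\"older's inequality and \eqref{negl} give the upper bound.

For the lower bound, the drifts cancel in the main term. A self-adjoint operator $\mathsf H$ bounded above satisfies $\langle\psi,e^{s\mathsf H}\psi\rangle\ge e^{s\langle\psi,\mathsf H\psi\rangle}$ when $\|\psi\|_2=1$. Apply this to the dilation by $\sqrt L$ of a nonnegative $\psi\in C_c^\infty$ that almost attains $\cE_n(\tilde\gamma)$. Then use the reverse H\"older inequality, \eqref{negl}, and the convergence $\tilde\gamma_{K,\eta}\to\tilde\gamma$ in $L^1_{loc}$.
\end{proof}

\section{The position of the front}\label{sec:front}

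The main result is deduced from the following expansion of the moments near the front.

\begin{theorem}\label{thm:Z}
Assume (R). If $T\to\infty$ and $v=|y|/T\to\lambda$, then for every $\eta_0>0$,
\[
\log Z_T(y)=nT\Phi(v)+(1+o(1))\,\Theta(T)+O(T^{\eta_0}).
\]
\end{theorem}

By rotation invariance we may take $y=vTe_1$. We fix $\underline w=\lambda/2$, and $\overline w>2w_*$ so large that $E-\overline w\lambda/4\le-1$.

\subsection{Upper bound}
Fix $p>1$, and then $q$ large enough for the applications of H\"older's inequality below. The parameters $K$ and $\eta$ of Lemma \ref{lem:ranges}(b)--(d) are chosen next, then $\ep\le\ep_0(q)$, and last a small $\eta'$.

\emph{Step 1. Localization.} By Proposition \ref{prop:first}, up to an additive error $e^{-cT}$ we may restrict $Z_T(y)$ to paths in $\Omega_T$ for which $m$ is as close to $\cM_{\rho_*}$ as we wish. By Lemma \ref{lem:var} and \eqref{weak}, there is then a fixed $R$ such that, for some $z\in\mathbb Z^\ell\cap\BB(0,2T^2)$,
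\begin{equation}\label{loc}
m([0,1]\times\BB(z,R))\ge\rho_*-\eta',\qquad\sup_{x\notin\BB(z,R)}\int\frac{m(ds,dx')}{(1+|x-x'|)^\alpha}\le\frac{c_{q,\ep}}n .
\end{equation}
Let $\sigma_j$ and $\tau_j$ be the first and last integer times at which $B^j\in\BB(z,R)$. If there are none, put $\sigma_j=\tau_j=0$. At the cost of a polynomial factor, we fix $z$ and all the $\sigma_j$ and $\tau_j$. Put $\rho_j=(\tau_j-\sigma_j)/T$.

We call the part of $B^j$ on $[\sigma_j,\tau_j]$ its inner piece, and the two other parts its outer pieces. Write $Q=Q_{in}+Q_{out}$, where $Q_{in}$ is the interaction among the inner pieces.

\emph{Step 2. Change of measure.} Given the inner pieces, the outer pieces are independent Brownian motions, run forward from $\tau_j$ and backward from $\sigma_j$. Let $w_j=\min\{\overline w,v/(1-\rho_j)\}$. Let $\tilde\EE$ be the conditional expectation under which these pieces have drifts $w_je_1$ and $-w_je_1$ respectively. Up to time reversal and reflection, they are travelers.

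Each inner piece has displacement at most $2R$, and $\varphi$ has Gaussian decay. So the Cameron--Martin density of the $j$th path, multiplied by its two factors $\varphi$, is at most $C\exp\{-Tw_jv+\frac12Tw_j^2(1-\rho_j)\}$. By \eqref{inner}, the contribution to $Z_T(y)$ is at most
\begin{equation}\label{split}
T^C\prod_j\Big(F(\rho_j^aT)^{1/n}\,e^{-Tw_jv+\frac12Tw_j^2(1-\rho_j)}\Big)\,\sup\tilde\EE\big[e^{Q_{out}};\mathcal H\big].
\end{equation}
Here $\mathcal H$ is the event fixed in Step 1, and the supremum is over the inner pieces.

The part of $Q_{out}$ satisfying a condition $\mathcal C$ is bounded by a sum of functionals $A(\mathcal C)$. In each of them, $X$ is an outer piece of one path and $X'$ is another path, on which we condition. By \eqref{loc}, $\mathcal H$ is contained in the corresponding events $\mathcal G$. So Lemma \ref{lem:ranges} gives
\begin{equation}\label{crude}
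\log\tilde\EE[e^{2Q_{out}};\mathcal H]\le o(T).
\end{equation}
In Case II we have also used that the part $|u|\ge\sqrt L$, $|x|\ge\eta|u|$ is deterministically $O(T^{\alpha_0}\log T)$.

The quantity $\rho_j^aE-w_jv+\frac12w_j^2(1-\rho_j)$ is at most $\Phi(v)$, and it is at most $-c<0$ if $|\rho_j-\rho_*|\ge\eta'$. By Theorem \ref{thm:bridge} and \eqref{crude}, we may therefore assume that $|\rho_j-\rho_*|<\eta'$ for all $j$. The logarithm of the product in \eqref{split} is then at most
\begin{equation}\label{prod}
nT\Phi(v)+(1+C\eta')\,\Theta_0(T)+O(\log T).
\end{equation}

By \eqref{crude} and the Cauchy--Schwarz inequality, we may also assume that each outer piece stays within $\eta'T$ of its drift line. Then $z=w_j\sigma_je_1+O(\eta'T)$ for every $j$. Hence the $\sigma_j$ agree up to $O(\eta'T)$, and so do the $\tau_j$.

\emph{Step 3. The outer interaction.} It remains to bound $\log\tilde\EE e^{Q_{out}}$, on the event just described, by $\Theta_1(T)$ times a factor arbitrarily close to one. In Case IV a bound $O(T^{\eta_0})$ suffices, and it is given by Lemma \ref{lem:ranges}(e) and (f). In the other cases we use H\"older's inequality, with exponent $p$ for the main part and $q$ for each of the others.

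\emph{Case I.} By Lemma \ref{lem:ranges}(a), the part $|u|\le\ep T$ contributes at most $C\ep^{1-\alpha-\alpha_0}T^{1-\alpha}$. By (f), the part $|u|\ge\ep T$, $|x|\le\ep'T$ contributes at most $C_{q,\ep}(\ep'T)^{1-\alpha}$. We choose $\ep'$ after $\ep$ and before $\eta'$.

After dividing time and space by $T$, the remaining part is at most $T^{1-\alpha}$ times an integral of the bounded, uniformly continuous kernel $(|u|\vee\ep)^{-\alpha_0}(|x|\vee\ep')^{-\alpha}$. The outer pieces spend a time $O(\eta'T)$ in $\BB(z,R)$. So by \eqref{loc}, each inner piece lies in this ball except for a time $O(\eta'T)$. Thus, for a common $\sigma\in[0,1-\rho_*]$,
\[
B^j_{Ts}/T=w_*\chi_\sigma(s)e_1+O(\eta')
\]
outside a set of $s$ of measure $O(\eta')$. The remaining part is therefore at most
\[
\tfrac n2\big(w_*^{-\alpha}\mathcal I+C_{\ep,\ep'}\eta'\big)T^{1-\alpha}.
\]

\emph{Cases II and III.} The part $|u|\ge\ep T$ contributes $O(h(T))$, by Lemma \ref{lem:ranges}(f). This is $o(\Theta_1(T))$; in Case III, $h(T)$ is bounded by the quantity \eqref{hL}. Put
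\[
I^-=[0,\min_j\sigma_j-1],\qquad I^+=[\max_j\tau_j+1,T].
\]
The total length of these intervals is at most $(1-\rho_*+\eta')T$. Consider a pair of times in $Q_{out}$ with $|u|\le\ep T$. Either both times lie in the same interval $I^\pm$, or one of them is an outer time within $C\ep T$ of the inner piece. We call pairs of the second kind junction pairs.

In Case II, Lemma \ref{lem:ranges}(b) and (c) remove the parts $|u|\le\sqrt L$ and $|x|\le\eta|u|$, at a cost $(C\eta^{1-\alpha}+o(1))T^{\alpha_0}\log T$. The remaining junction pairs give at most $C\eta^{-\alpha}\ep T^{\alpha_0}\log T$. Lemma \ref{lem:main}(a), applied on $I^-$ and $I^+$, bounds the rest by $(1+C\eta')\Theta_1(T)$.

In Case III, Lemma \ref{lem:ranges}(d) removes the part $|u|\ge K\sqrt L$, at a cost $CK^{-c}T/L$. By (b), the remaining junction pairs cost $C_{q,K}\ep T/L$. The paths on $I^-$ and on $I^+$ are conditionally independent, and at the inner end of each interval their density is at most one. Their law on $\Omega_T^n$ is thus dominated by $P_{2T^2}$. Lemma \ref{lem:main}(b) bounds the main part by
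\[
p^{-1}\big((1-\rho_*+\eta')\,\cE_n(p\tilde\gamma)+2\eta''\big)\,T/L .
\]

In each case we let $T\to\infty$, and then let the parameters tend to their limits in the reverse order of their choice. Together with \eqref{prod}, this proves the upper bound in Theorem \ref{thm:Z}.

\subsection{Lower bound}
Let $\rho$ attain $\Phi(v)$, and let $w=v/(1-\rho)$. Then $\rho\to\rho_*$ and $w\to w_*$. Fix $\sigma\in(0,1-\rho_*)$ and put $z=w\sigma Te_1$. For every path we now take $[\sigma T,(\sigma+\rho)T]$ as the inner interval. We require the inner pieces to start and end in $\BB(z,\rho^{(1-a)/2})$. By scaling and \eqref{low}, the logarithm of the integral of $e^{Q_{in}}$ over these pieces is at least
\[
n\rho^aET+(1+o(1))\,\Theta_0(T)-C\log T .
\]
Fix $\ep>0$. By Proposition \ref{prop:first}, with one $v_j$ positive and the others zero, the bound persists if the inner pieces are confined to $\BB(z,\ep T)$.

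Give the outer pieces the drifts $\pm we_1$, and let $\mathcal H$ be the event that $|B_0^j|\le1$ and $|B_T^j-y|\le1$ for all $j$. On $\mathcal H$ the Cameron--Martin density is at least $c\exp\{-nv^2T/(2(1-\rho))\}$. Therefore
\[
\log Z_T(y)\ge nT\Phi(v)+(1+o(1))\,\Theta_0(T)-C\log T+\inf\log\tilde\EE[e^{Q_{out}};\mathcal H],
\]
where the infimum is over the admissible inner pieces. The event $\mathcal H$ asks that the Brownian increment of each outer piece lie in a given unit ball at bounded distance from the origin. Its probability is at least $T^{-C}$. Since $Q_{out}\ge0$, this settles Case IV.

\emph{Case I.} Require in addition that the outer pieces stay within $\sqrt T$ of their drift lines. The probability is still at least $T^{-C}$, and on this event
\[
Q_{out}\ge\big(\tfrac n2+o(1)\big)T^{1-\alpha}\int_{[0,1]^2\setminus I_\sigma^2}\frac{ds\,dr}{|s-r|^{\alpha_0}\,(w_*|\chi_\sigma(s)-\chi_\sigma(r)|+3\ep)^\alpha}.
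\]
Let $\ep\to0$ and optimize over $\sigma$. By Fatou's lemma, the supremum over the open interval equals $\mathcal I$.

\emph{Case II.} Require that the outer pieces stay within $\sqrt L$ of their drift lines. The probability is at least $T^{-C}e^{-CT/L}$, and $T/L=T^{\alpha_0}$. Each of the two outer intervals $I$ contributes to $Q_{out}$ at least
\[
\frac{n\kappa}2\iint_{I^2}|u|^{-\alpha_0}\big(w|u|+C\sqrt L\big)^{-\alpha}dsdr=\frac n2w^{-\alpha}\kappa|I|\big((2-\alpha)\log T+O(1)\big).
\]
The sum of the two contributions is $(1+o(1))\Theta_1(T)$.

\emph{Case III.} Shorten each outer interval by $L$ at both ends, and keep only the functional $H_K$ of the shortened interval. We have $p_L\ge c_KL^{-\ell/2}$ on $\BB(0,2K\sqrt L)$. So, on $\mathcal H$, the law of the centered paths on this interval dominates $T^{-C}P_{K\sqrt L}$. Lemma \ref{lem:main}(b) now gives the lower bound $(1+o(1))\Theta_1(T)$.

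This completes the proof of Theorem \ref{thm:Z}.\qed

\subsection{Expansion of the front}

\begin{theorem}\label{thm:front}
Assume (R), and let $n\ge2$ be an integer. Let $u_0\ge0$ be nontrivial, integrable and compactly supported, and let $M=\max\{|x|:x\in\operatorname{supp}u_0\}$. As $t\to\infty$,
\[
R_n(t)=\lambda\sqrt{t\,t_n}+(1+o(1))\frac{\Theta(t_n)}{nw_*}\sqrt{\frac t{t_n}}+M+o(1).
\]
\end{theorem}

\begin{proof}
Let $T$ and $\varsigma$ be as in \eqref{red}. Fix $0<\eta<(a-1)/(2a)$, so that $\varsigma T^\eta\to0$. Put
\[
r_\pm=\lambda T+(1\pm\eta)\frac{\Theta(T)}{nw_*}\pm T^\eta .
\]
Recall that $\Phi(\lambda)=0$, $\Phi'(\lambda)=-w_*$ and $\Theta(T)=o(T)$. Theorem \ref{thm:Z} with $\eta_0<\eta$, together with \eqref{first}, shows that for large $T$
\[
\sup_{|y|\ge r_+}\log Z_T(y)\le-cT^\eta,\qquad\inf_{|y|=r_-}\log Z_T(y)\ge cT^\eta .
\]

Split $u_0$ into $O(\varsigma^{-\ell})$ pieces, supported in balls of radius $\varsigma$ centered in $\operatorname{supp}u_0$. By \eqref{red} and Minkowski's inequality, $\EE u^n(t,x)<1$ whenever $|x|\ge M+\varsigma r_+$.

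Conversely, $u_0$ has positive mass in $\{|x|>M-\eta\}$. So there is a point $x_0=x_0(t)$ with $|x_0|\ge M-\eta$ such that $\BB(x_0,\varsigma)$ has $u_0$-mass at least $c\varsigma^\ell$. Take $x=x_0+\varsigma r_-x_0/|x_0|$. The moment \eqref{FK} is monotone in $u_0$, so \eqref{red} gives $\EE u^n(t,x)>1$. Hence, for large $t$,
\[
M-\eta+\varsigma r_-\le R_n(t)\le M+\varsigma r_+ .
\]
Finally, $T=t_n+O(1)$ gives $\varsigma T=\sqrt{tt_n}+o(1)$ and $\varsigma\Theta(T)=(1+o(1))\Theta(t_n)\sqrt{t/t_n}$. Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{remark}
For spatial white noise on the line we are always in Case III, with $\tilde\gamma(x)=(n-1)^{-1}w_*^{\alpha_0-1}|x|^{-\alpha_0}$. The theorem then reads
\[
R_n(t)=(n-1)\lambda\,t^{2-\alpha_0}+(c+o(1))\,t^{\frac{1-3(1-\alpha_0)^2}{2-\alpha_0}}+M+o(1),\qquad c>0 .
\]
Thus the front stays within a bounded distance of its leading term if and only if $\alpha_0\le1-1/\sqrt3$.
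\end{remark}

\begin{remark}
The proofs use that $\gamma\ge0$ and that $n$ is an integer, and Sections \ref{sec:drift} and \ref{sec:front} also use (R). They do not give the second term for the rough covariances (H.1) of \cite{HLN}, or the correction to the front for anisotropic kernels.
\end{remark}

\end{document}
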